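\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator\Dom{Dom}
\DeclareMathOperator\Var{Var}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\LL{\mathbb{L}}
\def\ex{\mathbb{E}}
\def\one{{\bf 1}}
\def\cS{\mathcal{S}}
\def\cY{\mathcal{Y}}
\def\eps{\varepsilon}

\begin{document}

\title{Non-locality of the Skorokhod integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a Skorokhod integrable process which vanishes on an event $A$. We show that its integral need not vanish on $A$, which settles a problem going back to Nualart and Pardoux (1988). In our counterexample, $u$ is bounded and continuous, lies in every Sobolev space of order less than one and has smooth scalar components, and its indefinite integral equals $t$ on $A$. Moreover, outside an event of small probability, every continuous process starting at zero is the indefinite integral of any prescribed integrand. We characterize the events on which the integral is local, and construct events of arbitrarily small probability which carry an integral representation of every centered square-integrable random variable. In the positive direction, one derivative in the future directions implies locality whenever the indefinite integral is continuous with square-integrable supremum.
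\end{abstract}

\maketitle

\section{Introduction}

Let $B=(B_t)_{t\in[0,1]}$ be the coordinate process on $\Omega=C_0([0,1])$, the space of continuous paths starting at zero, equipped with the supremum norm and the Wiener measure $P$. Put $H=L^2([0,1])$. We denote by $D$ the Malliavin derivative, with domain $\D^{1,2}$, and by $\delta$ its adjoint, the Skorokhod integral, with domain $\Dom\delta\subset L^2(\Omega;H)$. The \emph{local property} is the statement that, for every event $A$,
\begin{equation}\label{eq:local}
u=0 \ \text{ a.e. on } [0,1]\times A\quad\Longrightarrow\quad \delta(u)=0\ \text{ a.s. on } A .
\end{equation}
It is classical for adapted $u$, and it was proved in \cite{NP} for $u\in\D^{1,2}(H)$. On the full domain of $\delta$ it was left undecided. For this reason the localized integral of \cite{NP} comes with the proviso that it may depend on the localizing sequence, see also \cite[Section 1.3.5]{Nualart}. Our purpose is to decide this question and to find out how much regularity \eqref{eq:local} requires.

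In informal terms, the results are the following.
\begin{enumerate}
\item \emph{Counterexample:} There are a bounded continuous process $u$ and an event $A$ of probability close to one such that $u=0$ on $A$, but
$$
\delta(au)=\int_0^1a(t)\,dt\quad\text{on }A
$$
for every deterministic $a\in H$ (Theorem \ref{thm:counter}). The process $u$ belongs to $\D^{s,p}(H)$ for all $s<1$ and $p<\infty$, so the order of differentiability in \cite{NP} cannot be lowered. In addition, $\langle u,h\rangle$ is infinitely Malliavin differentiable for every $h\in H$.
\item \emph{Localized integral:} Given any process $v$ with square-integrable paths and any continuous process $Y$ with $Y_0=0$, there is an integrand which equals $v$ and whose indefinite integral equals $Y$, outside an event of small probability (Theorem \ref{thm:lusin}). Hence the localized integral of a given process can take every value (Corollary \ref{cor:loc}).
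\item \emph{Events:} Theorem \ref{thm:events} gives a necessary and sufficient condition on $A$ for \eqref{eq:local} to hold for all $u\in\Dom\delta$. At the other extreme, there is an event $U$ with $P(U)\le\eps$ such that every centered square-integrable random variable is the integral of a process vanishing outside $U$. In dual form, $\Var(F)\le 5\eps^{-1}\ex[\|DF\|^2\one_U]$ for all $F\in\D^{1,2}$ (Theorem \ref{thm:poincare}).
\item \emph{Future derivatives:} If the indefinite integral is continuous with square-integrable supremum, then \eqref{eq:local} holds as soon as $D_su_r$ exists and is square-integrable on $\{s>r\}$ (Theorem \ref{thm:future}).
\end{enumerate}

Earlier work on \eqref{eq:local} has supplied sufficient conditions. Besides \cite{NP}, we mention \cite{GD}, and \cite{AN}, which treats a class of processes with two derivatives in the future directions. Irregular paths of indefinite Skorokhod integrals are studied in \cite{BI}. On the negative side, the closest result is Alberti's theorem \cite{Alberti} that a vector field on a bounded open subset of $\R^d$ agrees with a gradient outside a set of small measure. It implies that the distributional divergence in the plane is not local; for H\"older and fractional Sobolev refinements see \cite{Balogh, AMM}. A planar example can be transferred to two Gaussian coordinates and then violates \eqref{eq:local}, although we have not found this observation in the literature. Such an example gives no control of the integrals over subintervals. Nor can it have differentiable components, because it would then belong to $\D^{1,2}(H)$. Theorem \ref{thm:counter} thus describes an infinite-dimensional phenomenon.

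From \cite{Alberti} we borrow the scheme of successive corrections outside smaller and smaller exceptional sets. The corrections themselves are built from all Haar coefficients of $B$ on one fine dyadic level. A functional of these coefficients can oscillate rapidly while its derivative is almost orthogonal to every fixed direction. This makes our estimates uniform in the weight $a$.

Section \ref{sec:haar} introduces these functionals. The counterexample is constructed in Section \ref{sec:counter}, and the localized integral is treated in Section \ref{sec:lusin}. Section \ref{sec:events} is devoted to the events, and Section \ref{sec:future} to the integrands, for which the local property survives.

\section{Oscillating functionals of the Haar coefficients}\label{sec:haar}

In this section, we construct uniformly small integrands whose Skorokhod integrals are, with high probability, close to Lebesgue integrals (Proposition \ref{prop:osc}).

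We first fix the notation. The norm of $H$ and of its tensor powers is $\|\cdot\|$, the norm of $L^p(\Omega)$ and of $L^p(\Omega;H)$ is $\|\cdot\|_p$, and $|\cdot|_\infty$ is the supremum of the absolute value over all arguments $(t,\omega)$. We write $I(h)$ for the Wiener integral and $\int a$ for $\int_0^1a(t)\,dt$. Identities `on $A$' hold up to null sets.

Let $\cS_j$ be the algebra of random variables $\varphi(B_{2^{-j}},B_{2\cdot2^{-j}},\dots,B_1)$, where $\varphi$ is smooth and bounded together with all its derivatives. The union $\cS$ of these algebras is dense in $L^2(\Omega)$ and in $\D^{1,2}$. A \emph{simple process of level $j$} is a finite sum $w=\sum_iG_ih_i$ with $G_i\in\cS_j$ and bounded $h_i\in H$. Recall from \cite[Section 1.3]{Nualart} that $\delta$ is closed and that, for $G\in\cS$ and $u\in\Dom\delta$, we have $Gu\in\Dom\delta$ and
\begin{equation}\label{eq:product}
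\delta(Gu)=G\delta(u)-\langle DG,u\rangle .
\end{equation}

\begin{definition}
A process $u\in L^2(\Omega;H)$ belongs to $\LL^c$ if $u\one_{[0,t]}\in\Dom\delta$ for all $t$, and $X_t(u):=\delta(u\one_{[0,t]})$ has a continuous version with $\sup_t|X_t(u)|\in L^2(\Omega)$.
\end{definition}

We shall use Kolmogorov's criterion in the following form. If $R:H\to L^4(\Omega)$ is linear, then $t\mapsto R(\one_{[0,t]})$ has a continuous version with
\begin{equation}\label{eq:kolmogorov}
\Big\|\sup_t|R(\one_{[0,t]})|\Big\|_4\le C\sup_{\|a\|\le1}\|R(a)\|_4,
\end{equation}
provided the right-hand side is finite. By \eqref{eq:product} and \eqref{eq:kolmogorov}, simple processes belong to $\LL^c$.

For $j\ge0$, $m=2^j$ and $1\le i\le m$, let $e_{j,i}$ be the Haar function which equals $\sqrt m$ on the left half of $J_{j,i}=((i-1)/m,i/m]$, $-\sqrt m$ on the right half, and zero elsewhere. The coefficients $\eta_{j,i}=I(e_{j,i})$ are continuous functions on $\Omega$. They are independent standard normal variables, and those of level $j$ are independent of $\cS_j$. Let $\kappa>0$ be defined by $\kappa^2\ex[\sin^2\eta_{j,i}]=1$, that is, $\kappa^2=2/(1-e^{-2})<4$. We put
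$$
Q_j=\frac{\kappa}{\sqrt m}\sum_{i=1}^m\big(e^{-1/2}-\cos\eta_{j,i}\big)\in\cS_{j+1},\qquad
Z_j=DQ_j=\frac{\kappa}{\sqrt m}\sum_{i=1}^m\sin(\eta_{j,i})\,e_{j,i}.
$$

Fix once and for all $\beta\in C_c^\infty((0,1))$ with $0\le\beta\le2$ and $\int\beta=1$. For $\eps\in(0,1/2]$, let
$$
\Phi_\eps(x)=1-\frac1\eps\sum_{n\in\Z}\beta\Big(\frac{x-n}{\eps}\Big),\qquad \Gamma_\eps(x)=-\int_0^x\Phi_\eps(y)\,dy .
$$
Both functions are smooth and $1$-periodic, and
$$
|\Phi_\eps|\le2/\eps,\qquad|1-\Phi_\eps|\le2/\eps,\qquad|\Phi_\eps'|\le C\eps^{-2},\qquad|\Gamma_\eps|\le1 .
$$
With a triple $(\eps,N,j)$, where $N\ge1$, we associate
\begin{equation}\label{eq:fgA}
f=\Phi_\eps(NQ_j),\qquad g=N^{-1}\Gamma_\eps(NQ_j),\qquad A=\{NQ_j\notin\Z+(0,\eps)\}.
\end{equation}
Then $f,g\in\cS_{j+1}$, $|g|\le1/N$ and $Dg=-fZ_j$. The set $A$ is closed, and $f=1$, $Df=0$ on $A$.

\begin{proposition}\label{prop:osc}
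Let $f,g,A$ be given by \eqref{eq:fgA}, and let $a\in H$, $2\le p<\infty$. With a constant $C_p$ depending only on $p$, the following hold.
\begin{enumerate}
\item[(i)] For $G\in\cS_j$,
$$
\Big\|\delta(Gg\,aZ_j)-Gf\int a\Big\|_p\le C_p\|a\|\Big(\frac{|G|_\infty}{N}+2^{-j/2}\Big(\frac{2|G|_\infty}{\eps}+|DG|_\infty\Big)\Big).
$$
\item[(ii)] For a simple process $w$ of level $j$,
$$
\|\delta(faw)-f\delta(aw)\|_p\le C_p\|a\|\,|w|_\infty\,N\eps^{-2}2^{-j/2}.
$$
\item[(iii)] $P(A^c)\le3\eps$ for all $j\ge j_0(\eps,N)$.
\end{enumerate}
\end{proposition}

The proof rests on the following bounds for $Q_j$ and $Z_j$.

\begin{lemma}\label{lem:Z}
Let $a\in H$, $l\in\N$, $2\le p<\infty$ and $m=2^j$. Then:
\begin{enumerate}
\item[(a)] $|Z_j|_\infty\le2$, $\|D^lQ_j\|\le2$, $\|D(aZ_j)\|\le2\|a\|$ and $\|D^l\langle a,Z_j\rangle\|\le2m^{-1/2}\|a\|$;
\item[(b)] $\|\langle V,Z_j\rangle\|_p\le C_pm^{-1/2}\|V\|_p$ for $V\in L^p(\Omega;H)$ independent of $(\eta_{j,i})_{i\le m}$;
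\item[(c)] $\|\langle aZ_j,Z_j\rangle-\int a\|_p\le C_pm^{-1/2}\|a\|$;
\item[(d)] $\|\delta(aZ_j)\|_p\le C_p\|a\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $j$. The $e_i$ are orthonormal, have disjoint supports, and satisfy $\sum_i\|ae_i\|^2=m\|a\|^2$. Termwise differentiation and Bessel's inequality give (a). For the other parts we apply the Marcinkiewicz--Zygmund inequality
$$
\Big\|\sum_i\chi_i\Big\|_p^2\le C_p\sum_i\|\chi_i\|_p^2
$$
for independent centered random variables $\chi_i$.

For (b), condition on $V$, take $\chi_i=\kappa m^{-1/2}\langle V,e_i\rangle\sin\eta_i$, and use Bessel's inequality. For (c), note that $Z^2=\kappa^2\sin^2\eta_i$ on $J_i$. Take $\chi_i=(\kappa^2\sin^2\eta_i-1)\int_{J_i}a$ and use $\sum_i(\int_{J_i}a)^2\le\|a\|^2/m$. For (d), \eqref{eq:product} gives $\delta(aZ)=\sum_i\chi_i$ with
$$
\chi_i=\kappa m^{-1/2}\big(I(ae_i)\sin\eta_i-\langle ae_i,e_i\rangle\cos\eta_i\big).
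$$
Each $\chi_i$ is a Skorokhod integral, hence centered, and depends only on the increments of $B$ in $J_i$. Moreover, $\|\chi_i\|_p\le C_pm^{-1/2}\|ae_i\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:osc}]
(i) By \eqref{eq:product} and $Dg=-fZ_j$,
$$
\delta(Gg\,aZ_j)-Gf\int a=Gg\,\delta(aZ_j)+Gf\Big(\langle aZ_j,Z_j\rangle-\int a\Big)-g\langle aDG,Z_j\rangle .
$$
The three terms are estimated by parts (d), (c) and (b) of Lemma \ref{lem:Z}, respectively.

(ii) The difference equals $-N\Phi_\eps'(NQ_j)\langle aw,Z_j\rangle$, and Lemma \ref{lem:Z} (b) applies.

(iii) By the central limit theorem, $NQ_j$ converges in law to a centered normal variable with variance $N^2\kappa^2\Var(\cos\eta_{j,i})=N^2\tanh(1/2)$. Its density $q$ is unimodal and bounded by one, so that $\sum_{n\in\Z}q(x+n)\le2$ for all $x$. Thus $P(A^c)$ converges, as $j\to\infty$, to $\int_0^\eps\sum_nq(x+n)\,dx\le2\eps$.
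\end{proof}

\section{Failure of the local property for regular integrands}\label{sec:counter}

In this section, we disprove \eqref{eq:local}. Let $L$ be the Ornstein--Uhlenbeck operator. For $0<s<1<p<\infty$, the space $\D^{s,p}(H)$ carries the norm $\|v\|_{s,p}=\|(1-L)^{s/2}v\|_p$, see \cite{Watanabe}. Meyer's inequalities \cite[Section 1.5]{Nualart} and the moment inequality for fractional powers \cite[Theorem 2.6.10]{Pazy} yield
\begin{equation}\label{eq:interpolation}
\|v\|_{s,p}\le C_{s,p}\|v\|_p^{1-s}\|v\|_{1,p}^s,
\end{equation}
where $\|\cdot\|_{l,p}$, $l\in\N$, is the usual Sobolev norm defined by the first $l$ derivatives. As usual, $\D^\infty=\bigcap_{l,p}\D^{l,p}$.

\begin{theorem}\label{thm:counter}
For every $\eps\in(0,1)$ there are a closed set $A\subset\Omega$ with $P(A)>1-\eps$ and a continuous function $u:[0,1]\times\Omega\to[-\eps,\eps]$ with the following properties.
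\begin{enumerate}
\item[(i)] For every $a\in H$, $au\in\Dom\delta$ and $\|\delta(au)\|_p\le C_{p,\eps}\|a\|$ for all $p<\infty$. In particular, $u\in\LL^c$.
\item[(ii)] On $A$, we have $u=0$ and $\delta(au)=\int a$ for every $a\in H$. In particular, $X_t(u)=t$ on $A$.
\item[(iii)] $u\in\D^{s,p}(H)$ for all $0<s<1<p<\infty$.
\item[(iv)] $\langle u,h\rangle\in\D^\infty$ for every $h\in H$.
\end{enumerate}
\end{theorem}

The integrand will be a series of simple processes, each of which vanishes on $A$ together with its integral. The integrals of the partial sums almost telescope. What remains is a product $f_1\cdots f_n$ of oscillating factors, which equals one on $A$ and is the approximate integral of a process tending to zero.

\begin{proof}
\emph{Step 1: Construction.} For $k\in\N$, put
$$
\eps_k=2^{-k-2}\eps,\qquad\pi_k=\prod_{i=1}^k\frac2{\eps_i},\qquad N_k=M2^{k^3},
$$
and $\pi_0=1$. Since $\log\pi_k=O(k^2)$, we can fix $M\ge1$ such that
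\begin{equation}\label{eq:M}
\sum_{k=1}^\infty\frac{\pi_{k+1}}{N_k}\le\frac\eps2 .
\end{equation}
For levels $j_1<j_2<\cdots$, to be chosen below, let $f_k,g_k,A_k$ be associated with $(\eps_k,N_k,j_k)$ by \eqref{eq:fgA}. Define $G_0=1$ and
$$
G_k=f_1\cdots f_k,\qquad F_k=(1-f_{k+1})G_{k-1}g_k .
$$
Then $G_{k-1}\in\cS_{j_k}$, $|G_k|\le\pi_k$ and $|F_k|\le\pi_{k+1}/N_k$.

Both $G_{k-1}$ and $F_k$ are obtained by inserting $Q_{j_1},\dots,Q_{j_{k+1}}$ into smooth functions with bounded derivatives, and these functions do not depend on the levels. By Lemma \ref{lem:Z} (a), there are therefore constants $c_k$, \emph{independent of the levels}, such that
$$
\pi_k+|DG_{k-1}|_\infty\le c_k,\qquad N_k\eps_k^{-2}\le c_k,\qquad\|D^lF_k\|\le c_k\quad(0\le l\le k).
$$
We now choose the levels so large that, for all $k$,
\begin{equation}\label{eq:levels}
P(A_k^c)\le3\eps_k,\qquad c_k2^{-j_k/2}\le1/N_k .
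\end{equation}
The set $A=\bigcap_kA_k$ is closed, and $P(A^c)\le3\eps/4$.

Take continuous functions $\vartheta_k:[0,1]\to[0,1]$ which vanish at the multiples of $2^{-j_k-1}$ and satisfy $\|1-\vartheta_k\|\le1/N_k$. Define
$$
r_k=G_{k-1}g_k\,\vartheta_kZ_{j_k},\qquad v_k=(1-f_{k+1})r_k=F_k\vartheta_kZ_{j_k},\qquad u=\sum_{k=1}^\infty v_k .
$$
The processes $r_k$ and $v_k$ are simple and jointly continuous in $(t,\omega)$, and $r_k$ has level $j_{k+1}$. Moreover,
\begin{equation}\label{eq:sup}
|r_k|_\infty\le2\pi_{k-1}/N_k,\qquad|v_k|_\infty\le2\pi_{k+1}/N_k .
\end{equation}
By \eqref{eq:M}, $u$ is continuous and bounded by $\eps$. It vanishes on $A$, because $f_{k+1}=1$ there.

\emph{Step 2: Proof of (i).} Let $p\ge2$ and
$$
\rho_k(a)=\delta(ar_k)-G_k\int a,\qquad\rho_k'(a)=\delta(f_{k+1}ar_k)-f_{k+1}\delta(ar_k).
$$
Apply Proposition \ref{prop:osc} (i) to $G_{k-1}$ and $a\vartheta_k$, noting that $|\int a(1-\vartheta_k)|\le\|a\|/N_k$, and apply Proposition \ref{prop:osc} (ii) to $r_k$. In view of \eqref{eq:levels} and \eqref{eq:sup}, we obtain
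\begin{equation}\label{eq:rho}
\|\rho_k(a)\|_p+\|\rho_k'(a)\|_p\le C_p\|a\|\,\pi_k/N_k .
\end{equation}
Consider the simple processes $u^n=\sum_{k<n}v_k+r_n$, which converge uniformly to $u$. Their increments are $u^{n+1}-u^n=r_{n+1}-f_{n+1}r_n$. As $G_{n+1}=f_{n+1}G_n$, the leading terms of the integrals cancel:
$$
\delta(au^{n+1})-\delta(au^n)=\rho_{n+1}(a)-f_{n+1}\rho_n(a)-\rho_n'(a).
$$
By \eqref{eq:rho}, the $L^p$-norm of the right-hand side is at most $C_p\|a\|\pi_{n+1}/N_n$, which is summable by \eqref{eq:M}. Also, $\delta(au^1)=f_1\int a+\rho_1(a)$. Hence $\delta(au^n)$ converges in $L^p(\Omega)$ to a limit of norm at most $C_{p,\eps}\|a\|$. Since $\delta$ is closed, $au\in\Dom\delta$ and this limit is $\delta(au)$. Finally, $u\in\LL^c$ by \eqref{eq:kolmogorov}.

\emph{Step 3: Proof of (ii).} On $A$, we have $f_k=1$ and $Df_k=0$ for all $k$. Thus, by \eqref{eq:product},
$$
\delta(av_k)=(1-f_{k+1})\delta(ar_k)+\langle Df_{k+1},ar_k\rangle=0\quad\text{on }A,
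$$
and consequently
$$
\delta(au^n)=\delta(ar_n)=\int a+\rho_n(a)\quad\text{on }A.
$$
We let $n\to\infty$ and use \eqref{eq:rho}.

\emph{Step 4: Proof of (iii).} We have $\|Df_i\|\le C\eps_i^{-2}N_{k+1}$ for $i\le k+1$, and $\|Dg_k\|\le4/\eps_k$. The product rule gives $\|DF_k\|\le Ck\pi_{k+1}^2N_{k+1}/N_k$. By Lemma \ref{lem:Z} (a), a bound of the same form holds for $\|v_k\|_{1,p}$. Now \eqref{eq:interpolation} and \eqref{eq:sup} imply
$$
\|v_k\|_{s,p}\le C_{s,p}\,k\,\pi_{k+1}^2\frac{N_{k+1}^s}{N_k}=2^{-(1-s)k^3+O(k^2)}.
$$
So the series defining $u$ converges in $\D^{s,p}(H)$.

\emph{Step 5: Proof of (iv).} Write $\langle v_k,h\rangle=F_k\langle\vartheta_kh,Z_{j_k}\rangle$. For $k\ge l$ and $p\geq 2$, the Leibniz rule, Lemma \ref{lem:Z} (a), (b) and \eqref{eq:levels} give
$$
\|\langle v_k,h\rangle\|_{l,p}\le C_{l,p}\,c_k2^{-j_k/2}\|h\|\le C_{l,p}\|h\|/N_k .
$$
Hence $\sum_k\langle v_k,h\rangle$ converges in every $\D^{l,p}$.
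\end{proof}

\begin{remark}
(i) The events $\Omega_n=\bigcap_{k>n}A_k$ increase to a set of full measure, and on $\Omega_n$ the process $u$ agrees with the simple process $\sum_{k<n}v_k$. Thus $u\in\Dom\delta\cap\D^{1,2}_{\rm loc}(H)$, and it has an integral in each of the two standard senses. These integrals differ: on $A$, the one defined by localization in $\D^{1,2}(H)$ equals $0$, while the one defined by duality equals $1$.

(ii) An arbitrarily short look into the future destroys locality. For $0\le i<n$, apply the theorem, with $\eps/n$ in place of $\eps$, to the Brownian motion $\sqrt n(B_{(i+\cdot)/n}-B_{i/n})$. Call the resulting integrand $u^{(i)}$, and set $u_{(i+t)/n}=n^{-1/2}u^{(i)}_t$. Then $u_t$ depends only on the path up to time $t+1/n$. By scaling, assertion (ii) of the theorem holds on the intersection of the $n$ corresponding events, whose probability exceeds $1-\eps$.
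\end{remark}

\section{A Lusin theorem for the indefinite Skorokhod integral}\label{sec:lusin}

We now show that, on an event of large probability, an integrand and its indefinite integral can be prescribed independently of each other.

\begin{theorem}\label{thm:lusin}
Let $v$ be a measurable process with $\int_0^1v_t^2\,dt<\infty$ a.s., and let $Y$ be a continuous process with $Y_0=0$. For every $\eps\in(0,1)$ there are $u\in\LL^c$ and an event $A$ with $P(A)>1-\eps$ such that
$$
u=v\quad\text{and}\quad X(u)=Y\qquad\text{on }A .
$$
\end{theorem}

We work in the Banach space $\cY=L^2(\Omega;H)\times L^2(\Omega;C_0([0,1]))$, with the sum of the two norms, and consider the map
$$
T:\LL^c\to\cY,\qquad Tu=(u,X(u)).
$$
Its range is closed, because $\delta$ is closed. A single step of the construction is provided by the next proposition.

\begin{proposition}\label{prop:step}
Let $\Theta\in\cY$, $\eps\in(0,1/2]$ and $\tau>0$. There are a simple process $w$ and a random variable $f$ such that
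$$
|f|\le2/\eps,\qquad P(f\ne1)\le3\eps,\qquad\|Tw-f\Theta\|_\cY\le\tau .
$$
\end{proposition}

\begin{proof}
Simple processes are dense in $L^2(\Omega;H)$, and their primitives in time are dense in $L^2(\Omega;C_0([0,1]))$. Choosing first $v'$ and then $y$, we find simple processes such that
$$
\Theta'=\Big(v',\,X(v')+\int_0^\cdot y_s\,ds\Big)\quad\text{satisfies}\quad\|\Theta-\Theta'\|_\cY\le\eps\tau/4 .
$$
Let $j$ exceed the levels of $v'$ and $y$. With $f,g$ as in \eqref{eq:fgA}, set
$$
w=fv'+g\,yZ_j .
$$
This process is simple, and $|w-fv'|_\infty\le2|y|_\infty/N$. Write $y=\sum_iG_ih_i$. We apply Proposition \ref{prop:osc} (i) to $G_i$ and $ah_i$ for each $i$, and Proposition \ref{prop:osc} (ii) to $v'$. This gives
$$
\Big\|\delta(aw)-f\delta(av')-f\int ay\Big\|_4\le C_{v',y}\|a\|\big(N^{-1}+N\eps^{-2}2^{-j/2}\big),\qquad a\in H .
$$
By \eqref{eq:kolmogorov}, we obtain $\|Tw-f\Theta'\|_\cY\le\tau/2$ if first $N$ and then $j$ are chosen large. By Proposition \ref{prop:osc} (iii), we may also assume that $P(f\ne1)\le3\eps$. Since $\|f\Theta-f\Theta'\|_\cY\le\tau/2$, the assertion follows.
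\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lusin}]
Choose an event $A_0$ with $P(A_0)>1-\eps/4$ on which $\|v\|+\sup_t|Y_t|$ is bounded. Put $\Theta_1=\one_{A_0}(v,Y)\in\cY$ and $\eps_k=2^{-k-2}\eps$. Given $\Theta_k$, let $w_k$ and $f_k$ be provided by Proposition \ref{prop:step} for $(\Theta_k,\eps_k,4^{-k})$, and define
$$
\Theta_{k+1}=f_k\Theta_k-Tw_k .
$$
Then $\|\Theta_{k+1}\|_\cY\le4^{-k}$ and, for $k\ge2$,
$$
\|Tw_k\|_\cY\le2\eps_k^{-1}4^{1-k}+4^{-k}.
$$
These bounds are summable. Hence $\sum_kTw_k=Tu$ for some $u\in\LL^c$.

The event $A=A_0\cap\bigcap_k\{f_k=1\}$ has probability greater than $1-\eps$. On $A$, we have $Tw_k=\Theta_k-\Theta_{k+1}$, and therefore $\sum_{k\le n}Tw_k=(v,Y)-\Theta_{n+1}$. Letting $n\to\infty$ gives $Tu=(v,Y)$ on $A$.
\end{proof}

The localized integral of a process $v$ is defined as follows, see \cite[Section 1.3.5]{Nualart}. One takes events $\Omega_n$ which increase to a set of full measure, and $u^n\in\Dom\delta$ with $u^n=v$ on $\Omega_n$. One requires that $\delta(u^k)=\delta(u^n)$ on $\Omega_n$ for all $k\ge n$, and declares the integral of $v$ to be $\delta(u^n)$ on $\Omega_n$.

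\begin{corollary}\label{cor:loc}
For every measurable process $v$ with square-integrable paths and every real random variable $F$, there is a localizing sequence for which the localized integral of $v$ equals $F$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:lusin} with $Y_t=tF$ and $\eps=2^{-n}$ to obtain $u^n$ and $A^n$. Take $\Omega_n=\bigcap_{k\ge n}A^k$.
\end{proof}

\begin{example}
For $v=0$ and $Y=B$, we obtain an integrand which vanishes on $A$ and whose indefinite integral is the Brownian motion itself on $A$. On this event, the quadratic variation of $X(u)$ exists and equals $t$, although $\int_0^tu_s^2\,ds=0$.
\end{example}

\section{Local and non-local events}\label{sec:events}

In this section, the event is fixed and the integrand varies. We say that $\delta$ is \emph{local on $A$} if \eqref{eq:local} holds for all $u\in\Dom\delta$.

\begin{theorem}\label{thm:events}
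For an event $A$, the following two conditions are equivalent:
\begin{enumerate}
\item[(i)] $\delta$ is local on $A$.
\item[(ii)] There are $F_n\in\D^{1,2}$ with $F_n\to\one_A$ in $L^2(\Omega)$ and $\ex[\|DF_n\|^2\one_{A^c}]\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal K$ be the space of those $u\in L^2(\Omega;H)$ which vanish on $A$. Consider the subspace
$$
\mathcal R=\{(F,\one_{A^c}DF):F\in\D^{1,2}\}\subset L^2(\Omega)\times\mathcal K .
$$
By the definition of $\delta$, its orthogonal complement consists of the pairs $(\delta(u),-u)$ with $u\in\mathcal K\cap\Dom\delta$. Condition (ii) says that $(\one_A,0)$ lies in the closure of $\mathcal R$. It is thus equivalent to
\begin{equation}\label{eq:mean}
\ex[\one_A\delta(u)]=0\quad\text{for all }u\in\mathcal K\cap\Dom\delta .
\end{equation}
Clearly (i) implies \eqref{eq:mean}. Conversely, apply \eqref{eq:mean} to $Gu$ with $G\in\cS$. By \eqref{eq:product}, $\delta(Gu)=G\delta(u)$ on $A$. So $\one_A\delta(u)$ is orthogonal to $\cS$, and hence vanishes.
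\end{proof}

\begin{example}
If $A=\{G>0\}$ with $G\in\D^{1,2}$, then $F_n=\min(nG^+,1)$ satisfies (ii). Taking for $G$ the distance to the complement, we see that $\delta$ is local on every open subset of $\Omega$. By Theorem \ref{thm:counter}, this is not true for closed subsets.
\end{example}

There are even closed sets of large probability on which the vanishing of $u$ puts no restriction at all on $\delta(u)$.

\begin{theorem}\label{thm:poincare}
For every $\eps\in(0,1)$ there is an open set $U\subset\Omega$ with $P(U)\le\eps$ such that:
\begin{enumerate}
\item[(i)] $\Var(F)\le5\eps^{-1}\,\ex[\|DF\|^2\one_U]$ for all $F\in\D^{1,2}$.
\item[(ii)] Every $X\in L^2(\Omega)$ can be written as $X=\ex[X]+\delta(u)$, where $u\in\Dom\delta$ vanishes outside $U$ and $\|u\|_2^2\le5\eps^{-1}\Var(X)$.
\end{enumerate}
\end{theorem}

The choice $F=B_1$ shows that the constant in (i) cannot be smaller than $\eps^{-1}$. For the proof we need a lemma on the standard normal law $\gamma$ on $\R$.

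\begin{lemma}\label{lem:average}
For $\alpha\in(0,1)$ and $c>0$, there are an open set $V\subset\R$ with $\gamma(V)=\alpha$ and a linear operator $\Pi$ on $L^2(\gamma)$ such that
$$
\int(\Pi\varphi)^2d\gamma\le\frac1\alpha\int_V\varphi^2d\gamma,\qquad\int(\varphi-\Pi\varphi)^2d\gamma\le c^2\int(\varphi')^2d\gamma ,
$$
the first inequality for all $\varphi\in L^2(\gamma)$ and the second for all $\varphi\in W^{1,2}(\gamma)$.
\end{lemma}

\begin{proof}
Divide $\R$ into $n$ intervals of measure $1/n$, and select in each of them an open subinterval of measure $\alpha/n$. Let $V$ be the union of the subintervals. On each of the $n$ intervals, let $\Pi\varphi$ be the $\gamma$-average of $\varphi$ over the selected subinterval. The first inequality is Jensen's.

As $n\to\infty$, $\Pi\varphi\to\varphi$ boundedly and pointwise if $\varphi$ is bounded and continuous. Since $\Pi$ has norm at most $\alpha^{-1/2}$, it converges to the identity uniformly on compact subsets of $L^2(\gamma)$. By the Hermite expansion, the centered functions with $\int(\varphi')^2d\gamma\le1$ form such a subset. As $\Pi1=1$, the second inequality holds for large $n$.
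\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poincare}]
(i) Enumerate $B_1$ and the Haar coefficients as $\xi_1,\xi_2,\dots$, and let $\partial_k$ be the derivative with respect to $\xi_k$. Put $\alpha_1=\alpha_2=9\eps/20$ and $\alpha_k=2^{2-k}\eps/10$ for $k\ge3$, so that $\sum_k\alpha_k=\eps$. Choose $c_k>0$ with
\begin{equation}\label{eq:ck}
\sum_{k=1}^\infty c_k\,\alpha_{k+1}^{-1/2}\prod_{i<k}\big(2\alpha_i^{-1/2}\big)\le\frac1{20}.
\end{equation}
Let $V_k$ and $\Pi_k$ be given by Lemma \ref{lem:average} for $(\alpha_k,c_k)$, with $\Pi_k$ acting on the variable $\xi_k$. The set $U=\bigcup_k\{\xi_k\in V_k\}$ is open, and $P(U)\le\eps$.

By density, we may assume $F\in\cS$. Write $\Lambda=\|\one_UDF\|_2$ and $d_k=\|F-\Pi_kF\|_2$. Since $\Pi_k$ commutes with $\partial_i$ for $i\ne k$, the first inequality of the lemma gives
\begin{equation}\label{eq:commute}
\sum_{i\ne k}\|\partial_i\Pi_kF\|_2^2\le\Lambda^2/\alpha_k .
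\end{equation}
We decompose
$$
(1-\Pi_k)F=(1-\Pi_k)\Pi_{k+1}F+(1-\Pi_k)(1-\Pi_{k+1})F .
$$
The first term is controlled by the second inequality of the lemma and \eqref{eq:commute}. For the second term, we use that $1-\Pi_k$ has norm at most $2\alpha_k^{-1/2}$. Thus
$$
d_k\le c_k\alpha_{k+1}^{-1/2}\Lambda+2\alpha_k^{-1/2}d_{k+1}.
$$
As $F$ depends on finitely many coordinates, $d_k=0$ for large $k$. Iteration and \eqref{eq:ck} now yield $d_1,d_2\le\Lambda/20$.

Let $E_1$ denote integration over $\xi_1$, and $E'$ integration over all the other coordinates. Then
$$
\Var(F)=\|F-E'F\|_2^2+\|E'(F-E_1F)\|_2^2\le\|F-E'F\|_2^2+\|F-E_1F\|_2^2 .
$$
Apply the Gaussian Poincar\'e inequality to $\Pi_1F$ in the variables $\xi_2,\xi_3,\dots$, and to $\Pi_2F$ in the variable $\xi_1$. By \eqref{eq:commute},
$$
\|F-E'F\|_2\le\alpha_1^{-1/2}\Lambda+d_1,\qquad\|F-E_1F\|_2\le\alpha_2^{-1/2}\Lambda+d_2 .
$$
This proves (i), because $2(\sqrt{20/9}+1/20)^2<5$.

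(ii) By (i), the linear functional $\one_UDF\mapsto\ex[(X-\ex[X])F]$ is well defined and has norm at most $(5\eps^{-1}\Var(X))^{1/2}$. The Riesz representation theorem provides $u\in L^2(\Omega;H)$, vanishing outside $U$ and obeying the same bound, such that $\ex[\langle u,DF\rangle]=\ex[(X-\ex[X])F]$ for all $F\in\D^{1,2}$. This means that $\delta(u)=X-\ex[X]$.
\end{proof}

\begin{remark}
Apart from the openness of $U$, the two theorems of this section use only a sequence of independent Gaussian coordinates. They hold for every isonormal process over a separable infinite-dimensional Hilbert space, and in particular for the divergence with respect to a fractional Brownian motion.
\end{remark}

\section{Integrands with one derivative in the future directions}\label{sec:future}

We finish with a positive result. Following \cite{AN}, we write $u\in\LL^{1,2,f}$ if there are simple processes $u^n\to u$ in $L^2(\Omega;H)$ such that $\one_{\{r<s\}}D_su^n_r$ converges in $L^2(\Omega\times[0,1]^2)$. The limit is denoted by $D_su_r$, $r<s$. This space contains $\D^{1,2}(H)$ and all adapted square-integrable processes.

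\begin{theorem}\label{thm:future}
Let $u\in\LL^{1,2,f}\cap\LL^c$. Then, for every $t\in[0,1]$, $X_t(u)=0$ on the event $\{\int_0^tu_s^2\,ds=0\}$.
\end{theorem}

In contrast to \cite{AN}, no second derivative is needed; we assume instead that $u\in\LL^c$. The integrand of Theorem \ref{thm:counter} also lies in $\LL^c$. Within this class, one derivative in the future directions therefore implies locality, while no order less than one does, even if it is assumed in all directions. The proof is a time-dependent version of the cut-off argument in \cite[Proposition 1.3.15]{Nualart}.

\begin{proof}
Replacing $u$ by $u\one_{[0,t]}$, we may take $t=1$. Put $X=X(u)$, $X^*=\sup_t|X_t|$ and
$$
V_t=\|u\one_{[0,t]}\|,\qquad R_s=\Big(\int_0^s(D_su_r)^2dr\Big)^{1/2},\qquad A=\{V_1=0\}.
$$
Note that $R\in L^2(\Omega;H)$. Fix a smooth nonincreasing function $\varphi$ which equals $1$ on $(-\infty,1]$ and $0$ on $[4,\infty)$. For $\lambda>0$ and $s>t$, define
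$$
\theta_t=\varphi(V_t^2/\lambda^2),\qquad\zeta_{t,s}=2\lambda^{-2}\varphi'(V_t^2/\lambda^2)\int_0^tu_rD_su_r\,dr .
$$
Then $|\zeta_{t,s}|\le C\lambda^{-1}\one_{\{\lambda<V_t<2\lambda\}}R_s$.

We claim that, for $G\in\cS$ and $t<t'$,
\begin{equation}\label{eq:dual}
\ex[G\theta_t(X_{t'}-X_t)]=\ex\int_t^{t'}\big(\theta_tD_sG+G\zeta_{t,s}\big)u_s\,ds .
\end{equation}
Indeed, define $\theta^n_t\in\cS$ and $\zeta^n_{t,s}=D_s\theta^n_t$ by the same formulas with $u^n$ in place of $u$. With these in place of $\theta_t$ and $\zeta_{t,s}$, \eqref{eq:dual} is the duality relation for $G\theta^n_t$ and $u\one_{(t,t']}$. Now $\theta_t^n\to\theta_t$ boundedly in probability. Moreover, $\zeta^n_{t,\cdot}\to\zeta_{t,\cdot}$ in $L^2(\Omega\times(t,1])$, because $x\mapsto\varphi'(\|x\|^2/\lambda^2)x$ is bounded and continuous on $H$. The claim follows.

Let $t_i=i/n$. As $\theta_0=1$ and $X_0=0$, summation by parts gives
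$$
S_{\lambda,n}:=\sum_{i=0}^{n-1}\theta_{t_i}(X_{t_{i+1}}-X_{t_i})=\sum_{i=1}^{n-1}(\theta_{t_{i-1}}-\theta_{t_i})X_{t_i}+\theta_{t_{n-1}}X_1 .
$$
The right-hand side is a convex combination of values of $X$. Hence $|S_{\lambda,n}|\le X^*$, and $S_{\lambda,n}=X_1$ on $A$. Both properties pass to the almost sure limit $S_\lambda=\theta_1X_1-\int_0^1X_t\,d\theta_t$.

We sum \eqref{eq:dual} over the partition and let $n\to\infty$. By the continuity of $V$ and Fatou's lemma, with the integrable majorant $C_G(1+R_s/\lambda)|u_s|$,
$$
|\ex[GS_\lambda]|\le C_G\,\ex\int_0^1\big(\one_{\{V_s\le2\lambda\}}+\lambda^{-1}\one_{\{\lambda\le V_s\le2\lambda\}}R_s\big)|u_s|\,ds .
$$
Since $\int_0^1u_s^2\one_{\{V_s\le2\lambda\}}ds\le4\lambda^2$, the Cauchy--Schwarz inequality yields
$$
|\ex[GS_\lambda]|\le2C_G\Big(\lambda+\big\|R\,\one_{\{\lambda\le V\le2\lambda\}}\big\|_2\Big).
$$
This tends to zero as $\lambda\to0$, by dominated convergence. The family $(S_\lambda)$ is bounded in $L^2(\Omega)$ and $\cS$ is dense, so $S_\lambda\to0$ weakly. We conclude that
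$$
\ex[\one_AX_1^2]=\lim_{\lambda\to0}\ex[S_\lambda\one_AX_1]=0 .\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alberti (1991)]{Alberti} Alberti, G. A Lusin type theorem for gradients. {\it J. Funct. Anal.} {\bf 100} (1), 110--118 (1991).

\bibitem[Alberti et al. (2025)]{AMM} Alberti, G., Massaccesi, A. and Merlo, A. Frobenius theorem and fine structure of tangency sets to non-involutive distributions. Preprint, arXiv:2506.03715 (2025).

\bibitem[Al\`os and Nualart (1998)]{AN} Al\`os, E. and Nualart, D. An extension of It\^o's formula for anticipating processes. {\it J. Theoret. Probab.} {\bf 11} (2), 493--514 (1998).

\bibitem[Balogh (2003)]{Balogh} Balogh, Z. M. Size of characteristic sets and functions with prescribed gradient. {\it J. Reine Angew. Math.} {\bf 564}, 63--83 (2003).

\bibitem[Barlow and Imkeller (1992)]{BI} Barlow, M. T. and Imkeller, P. On some sample path properties of Skorohod integral processes. {\it S\'eminaire de probabilit\'es} {\bf 26}, 70--80 (1992).

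\bibitem[Gomilko and Dorogovtsev (2006)]{GD} Gomilko, A. M. and Dorogovtsev, A. A. Localization of the extended stochastic integral. {\it Sb. Math.} {\bf 197} (9), 1273--1295 (2006).

\bibitem[Nualart (2006)]{Nualart} Nualart, D. {\it The Malliavin Calculus and Related Topics.} Second edition. Berlin: Springer (2006).

\bibitem[Nualart and Pardoux (1988)]{NP} Nualart, D. and Pardoux, E. Stochastic calculus with anticipating integrands. {\it Probab. Theory Related Fields} {\bf 78} (4), 535--581 (1988).

\bibitem[Pazy (1983)]{Pazy} Pazy, A. {\it Semigroups of Linear Operators and Applications to Partial Differential Equations.} New York: Springer (1983).

\bibitem[Watanabe (1993)]{Watanabe} Watanabe, S. Fractional order Sobolev spaces on Wiener space. {\it Probab. Theory Related Fields} {\bf 95} (2), 175--198 (1993).

\end{thebibliography}

\end{document}
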